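# The cheapest way to start a bistable invasion is a ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many individuals must be released, and where, to start an invasion in a planar bistable reaction–diffusion equation, in the limit of slow fronts. Let $R$ be the critical radius. The minimal cost is $(2\pi\tau+o(1))R$ for a constant $0<\tau<\infty$, whereas the usual radially decreasing releases cost at least a constant times $R^2$. Every asymptotically optimal release concentrates uniformly on a circle of radius $R$. In dimension $N\ge2$ the minimal cost has order $R^{N-1}$, and radially symmetric releases miss it by an unbounded factor. The results apply to the *Wolbachia* model of Duprez, Hélie, Privat and Vauchelet.

## 1. Introduction

### The problem

Consider
$$\partial_tu=\Delta u+f_\varepsilon(u)\quad\text{in }\mathbb R^N,\qquad u(0)=u_0,\qquad N\ge2. \tag{1}$$
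We assume that $(u,\varepsilon)\mapsto f_\varepsilon(u)$ is $C^2$ on $[0,1]\times[0,\varepsilon_0]$, and that:

- $f_\varepsilon$ has exactly three zeros $0<\theta_\varepsilon<1$, with $f_\varepsilon'(0)<0$, $f_\varepsilon'(\theta_\varepsilon)>0$ and $f_\varepsilon'(1)<0$;
- $\int_0^1f_0=0$, and $\partial_\varepsilon f_\varepsilon(u)>0$ for $0<u<1$.

The planar front has speed $c_\varepsilon\asymp\varepsilon$. Put $R_\varepsilon=1/c_\varepsilon$. In the plane, this is the radius at which curvature stops a front.

Fix $b\in(\theta_0,1]$ and a Borel function $G$ on $[0,b]$ with $G(u)\asymp u$. A *release* is an integrable function $u_0:\mathbb R^N\to[0,b]$, and its *cost* is $\int G(u_0)$. It *invades* if $u(t)\to1$ locally uniformly. It *dies* if $u(t)\to0$ uniformly, and it *persists* if it does not die. We study
$$m(\varepsilon)=\inf\Big\{\int G(u_0):\ u_0\text{ is an invading release}\Big\}.$$

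One example is $f_\varepsilon(u)=u(1-u)(u-\frac12+\varepsilon)$ with $G(u)=u$ and $b=1$. Another is the *Wolbachia* model of [9], posed in the whole space:
$$f(u)=\frac{d_{un}\,u(1-u)\,(\delta s_hu-s_f-\delta+1)}{s_hu^2-(s_f+s_h)u+1}.$$
Here $\varepsilon=\delta_*-\delta$, where $\delta_*$ is the death-rate ratio at which $\int_0^1f=0$. The function $G$ of [9] converts the initial infected proportion into the density of released mosquitoes. The cost is then the number released, and $u_0\le b$ is the pointwise constraint of [9].

### Previous results

Small data die and large data invade [4, 12]. The transition is sharp along monotone families of data [8, 20, 22]. Quantitative criteria are known for balls and radial "bubbles" [2, 5, 16]. In our regime they give releases whose cost is at least of order $R_\varepsilon^N$.

Much less is known about optimization over all shapes.

- Duprez, Hélie, Privat and Vauchelet [9] asked for the best spatial release. In a bounded domain, they showed that uniform releases can be local optima and can be beaten by a radial bubble.
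- Mazari, Nadin and Toledo Marrero [17] derived optimality conditions for a finite time horizon.
- Nadin [18] posed the minimal-cost problem. For $N=1$ he proved that a cheapest persisting datum exists and characterized it through an adjoint state.
- Garnier, Roques and Hamel [14] observed numerically that fragmentation can help. Alfaro, Hamel and Roques [3] proved that its effect is not monotone.
- Alfaro, Du, Hamel and Roques [1] recently showed, for $N=1$, suitable reactions and large amplitudes, that a fragmented set can invade when the interval of the same measure does not.

To my knowledge, neither the order of the minimal cost nor the shape of optimal releases was known for $N\ge2$.

### New results

**Theorem 1.** *Let $N=2$. There is $\tau\in(0,\infty)$ such that the following hold as $\varepsilon\to0$.*

*(i) We have $m(\varepsilon)=(2\pi\tau+o(1))R_\varepsilon$. Every persisting release costs at least $(2\pi\tau-o(1))R_\varepsilon$.*

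*(ii) Let $u_0^\varepsilon$ be persisting releases of cost at most $(1+o(1))m(\varepsilon)$. Then there are points $x_\varepsilon$ such that, for every bounded continuous $\phi$,*
$$\frac1{R_\varepsilon}\int\phi\Big(\frac{x-x_\varepsilon}{R_\varepsilon}\Big)\,G(u_0^\varepsilon(x))\,dx\ \longrightarrow\ \tau\int_{|y|=1}\phi\,d\mathcal H^1 .$$

**Theorem 2.** *Let $N\ge2$. As $\varepsilon\to0$:*

*(i) $m(\varepsilon)\asymp R_\varepsilon^{N-1}$.*

*(ii) Every radially nonincreasing persisting release costs at least $R_\varepsilon^N/C$.*

*(iii) The infimal cost of radially symmetric persisting releases, divided by $m(\varepsilon)$, tends to infinity.*

Thus an optimal planar release looks like a circle from far away, but it must break rotational symmetry on small scales. The upper bound in Theorem 2(i) uses data of the form $b\mathbf 1_E$. So a set can invade although a ball of far larger volume dies. The results are asymptotic, and I do not compute $\tau$.

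### Method

The proof has three main parts.

1. An arbitrarily thick wall can be grown at bounded cost per unit area (Section 3). Many thin walls share most of their initial mass and then slide apart.
2. For planar curvature flow with constant forcing, the quantity $\text{length}+\sqrt{4\pi\,\text{area}}$ gives a sharp extinction criterion (Section 4).
3. A piece of an arbitrary release can be cut out and copied around a circle. This gives an invading release for a larger parameter, and hence a lower bound for the cost of the piece (Section 5).

Together these show that $m(\varepsilon)/R_\varepsilon$ is bounded and almost monotone, and they identify the case of equality.

## 2. Comparison tools

Constants $C$ depend only on $N,f,G,b$. We write $X^r$ for the closed $r$-neighbourhood of $X$, and we often omit $\varepsilon$. The maximum of finitely many releases costs at most the sum of their costs. Solutions with values in $[0,1]$ satisfy $|\nabla u|\le C$ for $t\ge1$, and $\int u(1)\le C\int u_0$.

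Extend $f_\varepsilon$ linearly outside $[0,1]$. Fix $\alpha,\delta_0>0$ such that $f_\varepsilon'\le-\alpha$ outside $(2\delta_0,1-2\delta_0)$. Note that $-d\theta_\varepsilon/d\varepsilon\asymp1$.

Let $U=U_\varepsilon$ be the front profile [12]. It increases from $0$ to $1$, with
$$U''-cU'+f(U)=0,\qquad U(0)=\tfrac12.$$
Uniformly in $\varepsilon$, the quantities $U(1-U)$, $U'$ and $|U''|$ are at most $Ce^{-|z|/C}$, and $U'\ge1/C$ where $\delta_0\le U\le1-\delta_0$.

We use these standard facts about curve shortening flow [13, 15]:

- A smooth Jordan curve remains one until it shrinks to a point.
- Its enclosed area decreases at rate $2\pi$, and its length at rate $\int\kappa^2$.
- The distance between two disjoint curves does not decrease.
- A circle of radius $r$ has radius $\sqrt{r^2-2t}$ at time $t$.

**Lemma 1.** *Let $u,v$ be solutions with values in $[0,1]$ and parameters $\varepsilon\le\varepsilon'$. If $u_0\le v_0$ on $B(x,r)$, then $u(t,x)\le v(t,x)+Ce^{Ct-r}$.*

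*Proof.* We have $(u-v)_+\le e^{Ct}e^{t\Delta}\mathbf 1_{\mathbb R^N\setminus B(x,r)}$. ∎

For $0\le k\le1$, a *$k$-flow* is a family of closed sets $Z_t$, each a smooth properly embedded hypersurface or a region bounded by one, whose normal velocity differs from that of mean curvature flow by at most $k$. Holes in a region may shrink to points and disappear. The next lemma is a quantitative form of the barriers in [10, 12].

**Lemma 2.** *There are $\mu,w_0>0$ with the following property. Let $Z$ be a $k$-flow on $[0,t]$, and let $w\ge w_0$, $h\ge0$ and $w\le t\le e^{\mu w}$.*

*(a) If $u_0\ge\theta_\varepsilon+e^{-\mu w}$ on $Z_0^{h+w}$ and $h'=h+(c-k)t\ge0$, then $u(t)\ge1-e^{-\mu w}$ on $Z_t^{h'}$.*

*(b) If $u_0\le\theta_\varepsilon-e^{-\mu w}$ on $Z_0^{h+w}$ and $h'=h-(c+k)t\ge0$, then $u(t)\le e^{-\mu w}$ on $Z_t^{h'}$.*

*Proof.* We prove (a) without using the sign of $c$. Part (b) then follows by considering $1-u$. We take $\mu$ small and then $w_0$ large. Put $q=e^{-2\mu w}$.

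The solution of $y'=f(y)$ with $y(0)=\theta_\varepsilon+e^{-\mu w}$ exceeds $1-q/2$ at time $t_0=C\mu w$. By Lemma 1, $u(t_0)\ge1-q$ on $Z_0^{h+7w/8}$. Comparison with shrinking balls gives
$$Z_{t_0}\subset Z_0^{t_0+\sqrt{2Nt_0}}\subset Z_0^{w/8}.$$
Hence $u(t_0)\ge1-q$ on $Z_{t_0}^{h+3w/4}$.

Let $d(s,x)=\operatorname{dist}(x,Z_s)$. Fix a smooth nondecreasing $\chi\ge0$ that is constant on $[0,1]$ and satisfies $\chi(d)=d$ for $d\ge2$. For a large constant $B$, set
$$\underline u=U(\lambda(s)-\chi(d))-q,\qquad \lambda(s)=h+\tfrac w2+(c-k-Bq)s .$$
Then $\lambda\ge w/2-1$ on $[0,t]$. Also $\underline u(t_0)\le u(t_0)$, because $\lambda(t_0)\le h+5w/8$ and $U(-w/8)\le q$.

Suppose first that $d$ is smooth at a point, with $|\nabla d|=1$ and $\partial_sd-\Delta d\ge-k$. If $d\ge2$, then
$$\partial_s\underline u-\Delta\underline u-f(\underline u)\le-BqU'+f(U)-f(U-q)\le-\alpha q .$$
The last step uses $f'\le-\alpha$ near $0$ and $1$, and the size of $B$ elsewhere. If $d\le2$, the argument of $U$ is at least $w/2-3$. The same expression is then at most $Ce^{-w/C}-\alpha q<0$. Where $d<1$, no regularity of $d$ is needed.

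At a general point $(s,x)$ with $d_0=d(s,x)>0$, let $x-d_0e$ be a nearest point of $Z_s$. Near this point, let $\sigma$ be the smooth signed distance to the moving hypersurface, positive in the direction $e$. For small $\eta>0$, the function
$$\tilde d(s',x')=\sigma\big(s',x'-(d_0-\eta)e\big)+d_0-\eta$$
touches $d$ from above at $(s,x)$. It satisfies $|\nabla\tilde d|=1$ and $\partial_s\tilde d-\Delta\tilde d\ge-k-O(\eta)$ there. Replacing $d$ by $\tilde d$ gives a function that touches $\underline u$ from below and is a strict subsolution at $(s,x)$.

So $\underline u$ is a viscosity subsolution, and $\underline u\le u$ on $[t_0,t]$. On $Z_t^{h'}$ this gives $u(t)\ge U(w/2-3)-q\ge1-e^{-\mu w}$. ∎

**Lemma 3.** *Let $\varepsilon>0$ be small and $w=\log^2R$. Suppose that at some time $u\ge\theta_\varepsilon+R^{-2}$ on $\Gamma^w$, where either*

*(a) $\Gamma$ is a sphere of radius $r\ge(N-1)R+1$; or*

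*(b) $N=2$ and $\Gamma$ is a smooth Jordan curve surrounding $0$ and lying in $\{r\le|x|\le r+2\ell\}$, with $R^{1/2}\le\ell\le R^{0.9}$ and $r\ge R+10\ell$.*

*Then $u\to1$ locally uniformly.*

*Proof.* (a) The stationary sphere is a $k$-flow with $k=(N-1)/r$, so $c-k\ge1/(NR^2)$. Apply Lemma 2(a) with $h=0$ and $t=e^{\mu w}$. It gives $u\ge1-e^{-\mu w}$ on $\Gamma^{2w}$. Repeating with $2w,4w,\dots$, we find that $u$ becomes close to $1$ on arbitrarily large balls. This implies invasion [4].

(b) Move $\Gamma$ by curve shortening flow for time $t=5\ell R$. By comparison with circles, $\Gamma_t$ surrounds $0$ and lies in $\{r'\le|x|\le r'+4\ell\}$, where $r'=\sqrt{r^2-2t}\ge R+5\ell$. Lemma 2(a) gives $u\ge1-e^{-\mu w}$ on $\Gamma_t^{5\ell}$. Every ray from $0$ meets $\Gamma_t$, so this set contains the $\ell$-neighbourhood of the circle $|x|=r'$. Now apply (a). ∎

## 3. Proof of Theorem 2

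### Thick walls at bounded cost

Fix $b'\in(\theta_0,b)$, and put
$$w_j=(3/2)^j,\qquad \Lambda_j=2^{j^2},\qquad T_j=\Lambda_j^2 .$$

**Lemma 4.** *For every large $J$ there is a set $W$, depending only on $(x_1,x_N)$ and $\Lambda_J$-periodic in $x_1$, with two properties.*

- *Its sections in the $x_N$ direction have mean length at most $C$, independently of $J$.*
- *For every $\varepsilon\in[0,\varepsilon_0]$, the solution with datum $b\mathbf 1_W$ satisfies $u(T_J)\ge b'$ on $\{|x_N|\le w_{J+1}\}$.*

*Proof.* Fix a large $j_0$, and redefine $T_{j_0-1}=0$. Fix $0\le\psi\in C_c^\infty(0,1)$ with $\int\psi=1$. For $j_0\le j\le J$, let $\psi_j(t,x_1)$ be the $\Lambda_j$-periodic solution of the heat equation with
$$\psi_j(0,x_1)=0.8\,w_j\,2^j\,\psi(2^jx_1/\Lambda_j)\quad\text{on }[0,\Lambda_j].$$
It is nonnegative with mean $0.8w_j$. Its Fourier series therefore gives
$$|\psi_j(T_j,\cdot)-0.8w_j|\le0.01w_j. \tag{2}$$

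Let $\mathcal G_j$ be the set of functions $\sum_{i=j}^J\pm\psi_i$, with $\mathcal G_{J+1}=\{0\}$. For $g\in\mathcal G_j$, the spatial derivatives satisfy $|g'|\le C6^j/\Lambda_j$ and $|g''|\le C12^j/\Lambda_j^2$. The graph $x_N=g(t,x_1)$ is a $k$-flow with $k=\sup|g''||g'|^2$. If $j_0$ is large, these graphs have small slope and $kT_j\le1$.

Define
$$W=\bigcup_{g\in\mathcal G_{j_0}}\{|x_N-g(0,x_1)|\le2w_{j_0}\}.$$
The function $\psi_i(0,\cdot)$ vanishes outside $I_i=[0,2^{-i}\Lambda_i]+\Lambda_i\mathbb Z$. So the number of distinct values $g(0,x_1)$ is at most $\prod_i(1+\mathbf 1_{I_i}(x_1))$. Since $2^{-i}\Lambda_i$ is a multiple of $\Lambda_{i-1}$, this product has mean $\prod_i(1+2^{-i})\le3$. This proves the first property.

We show by induction that $u(T_{j-1})\ge b'$ on the $w_j$-neighbourhood of the graph of every $g\in\mathcal G_j$. This holds for $j=j_0$. Assume it for $j$, and apply Lemma 2(a) with $w=w_j/20$ and $h=19w_j/20$. This is allowed because $T_j\le e^{\mu w_j/20}$. We obtain $u(T_j)\ge b'$ on the $0.9w_j$-neighbourhoods of these graphs.

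For $g\in\mathcal G_{j+1}$, use this for both $g+\psi_j$ and $g-\psi_j$. By (2), the two neighbourhoods cover $\{|x_N-g|\le1.69w_j\}$. This band contains the $w_{j+1}$-neighbourhood of the graph of $g$, which completes the induction. The case $j=J+1$ is the second property. ∎

### The upper bound in (i)

Take the least $J$ with $w_{J+1}\ge2\log^2R$. Then $T_J=R^{o(1)}$. Write $x=(x',x_N)$, and restrict $b\mathbf 1_W$ to $|x'|\le2\sqrt R$. This release costs at most $CR^{(N-1)/2}$. By Lemma 1, its solution at time $T_J$ is at least $b'-o(1)$ on the slab
$$\{|x'|\le\sqrt R,\ |x_N|\le2\log^2R\}.$$
The $\log^2R$-neighbourhood of a sphere of radius $NR$ is covered by $CR^{(N-1)/2}$ rigid copies of this slab. The maximum of the corresponding releases costs at most $CR^{N-1}$, and it invades by Lemma 3(a).

### The lower bound in (i)

Let $F_\varepsilon(s)=-\int_0^sf_\varepsilon$ and
$$\mathcal E_\varepsilon(u)=\int\tfrac12|\nabla u|^2+F_\varepsilon(u).$$
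Then $\mathcal E_0-C\varepsilon\int u^2\le\mathcal E_\varepsilon\le\mathcal E_0$.

Put $\Psi(s)=\int_0^s\sqrt{2F_0}$. We have $\int|\nabla\Psi(u)|\le\mathcal E_0$, and $s^2\le C(F_0(s)+\Psi(s)^{N/(N-1)})$ on $[0,1]$. The Sobolev inequality gives
$$\int u^2\le C\big(\mathcal E_0+\mathcal E_0^{N/(N-1)}\big).$$
So for a small fixed $\beta>0$, we have $\mathcal E_\varepsilon\ge\mathcal E_0/2$ whenever $\mathcal E_0\le\beta R^{N-1}$.

Parabolic smoothing gives $\mathcal E_0(u(1))\le C\int u_0$. Suppose this is less than $\beta R^{N-1}/2$. Since $\mathcal E_\varepsilon(u(t))$ is nonincreasing, $\mathcal E_0(u(t))$ can never reach $\beta R^{N-1}$ for $t\ge1$. Hence $\int u^2$ stays bounded and there is no invasion.

### Radial releases

We first note:
$$\text{if at some time }u\le\theta_0/2\text{ on }\{|x|\ge R/4\},\text{ then the release dies.} \tag{3}$$
Indeed, apply Lemma 2(b) with $h=w=R/8$ to the exterior of a sphere of initial radius $R/2$ moving by mean curvature. The sphere disappears at time $R^2/(8(N-1))$, and then $u\le e^{-\mu R/8}$ everywhere. Part (ii) follows at once.

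For (iii), let $V$ solve the one-dimensional equation with $\varepsilon=0$, with datum $1$ on a bounded interval and $\theta_0/2$ elsewhere. We claim that $V\to0$ uniformly.

By the Fife–McLeod bounds [12], $V\le U_0(K-|x|)+o(1)$ uniformly as $t\to\infty$, for some $K$. The function $U_0(K-|x|)$ is a stationary supersolution. The solution starting from it decreases to a steady state vanishing at infinity. This steady state is $0$, because $F_0>0$ on $(0,1)$. Continuous dependence on the datum proves the claim.

Suppose that, along a sequence $\varepsilon\to0$, there are radial persisting releases of cost $O(R^{N-1})$. By the mass and gradient bounds at time $1$, the radii $r\ge R/8$ where $u(1,r)\ge\theta_0/2$ are covered by a bounded number of unit intervals. Along a subsequence, these intervals form clusters of bounded diameter whose mutual distances tend to infinity.

Choose the interval defining $V$ longer than every cluster, and choose $t_1$ with $V(t_1)\le\theta_0/4$. Around any points $|x_\varepsilon|\ge R/4$, the functions $u(1+\cdot,x_\varepsilon+\cdot)$ converge along a subsequence to a one-dimensional solution with $\varepsilon=0$ lying below a translate of $V$. Hence $u(1+t_1)\le\theta_0/2$ on $\{|x|\ge R/4\}$ for small $\varepsilon$. By (3), this contradicts persistence. ∎

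## 4. A sharp geometric extinction criterion

From now on $N=2$. Call a set $\Omega$ *simple* if it is a finite union of smooth Jordan domains with disjoint closures. Put
$$p=\frac{\operatorname{length}(\partial\Omega)}{2\pi},\qquad r=\sqrt{|\Omega|/\pi},$$
so that $p\ge r$. For a single Jordan domain, put $e=\frac1{2\pi}\int_{\partial\Omega}\kappa^2$. We need two inequalities:
$$e\ge\frac1r,\qquad\qquad pe\ge3-\frac{2r^2}{p^2}. \tag{4}$$

The first is the elastic isoperimetric inequality of Bucur–Henrot [6, Theorem 1.1] and Ferone–Kawohl–Nitsch [11]. It holds for every smooth bounded simply connected domain, convex or not.

The second is due to Nagasawa–Nakamura [19] and has a short proof. Normalize $p=1$, and let $c_k$ be the Fourier coefficients of a positively oriented arclength parametrization. For $j=1,2,3,4$, the sums $\sum k^j|c_k|^2$ equal $r^2,1,1,e$. Now use $k^4-2k^3-k^2+2k\ge0$ for integers $k$.

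**Lemma 5 (thickening).** *Let $X_1,\dots,X_n$ be closed smooth Jordan domains or finite polygonal trees. Let $P_i$ be the perimeter of $X_i$, which for a tree means twice its length. For $s,\eta>0$, there are a simple set $\Omega\supset\bigcup X_i^s$ and a number $\xi\ge0$ such that*
$$\operatorname{length}(\partial\Omega)\le\sum(P_i+2\pi s)-2\pi\xi+\eta,$$
$$|\Omega|\le\sum(|X_i|+sP_i+\pi s^2)+\pi\xi^2+\eta .$$
*Moreover, each component $\omega$ of $\Omega$ has a nonempty family of "parents" among the $X_i$, with these properties:*

- *distinct components have disjoint families;*
- *$\partial\omega$ lies within $2s$ of the boundaries of its parents;*
- *any two parents of $\omega$ are linked by a chain of its parents at successive distances at most $2s$.*

*Proof.* For a planar continuum $X$, the function $s\mapsto|X^s|-\pi s^2$ is concave [21]. Thus, for almost every $s'$, the set $X_i^{s'}$ has perimeter at most $P_i+2\pi s'$ and area at most $|X_i|+s'P_i+\pi s'^2$.

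Take such an $s'$ slightly larger than $s$. Mollify the indicator of $\bigcup X_i^{s'}$ at a scale much smaller than $s'-s$, and choose a regular level by the coarea formula. This gives a smooth open set $O\supset\bigcup X_i^s$ satisfying both bounds with $\xi=0$. After discarding superfluous components, each component of $O$ contains exactly one component of $\bigcup X_i^s$ and lies within $s$ of it.

Let $\Omega$ be the union of the interiors of the outermost boundary curves of $O$. Let $2\pi\xi$ be the total length of the other boundary curves. By the isoperimetric inequality, the area added is at most $\pi\xi^2$. The parents of $\omega$ are the $X_i$ in the component of $O$ adjacent to $\partial\omega$. ∎

### A discrete flow

Fix $0<s\le1/100$. An *$s$-scheme* is a sequence of simple sets $\Omega_0,\Omega_1,\dots$ built as follows.

1. Move $\partial\Omega_j$ by curve shortening flow for time $s$, obtaining $\Omega_j(s)$.
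2. If this set is empty, the scheme *terminates*.
3. Otherwise, apply Lemma 5 to its closed components, with radius $s$ and $\eta=s^2$, to obtain $\Omega_{j+1}$.

This models motion with outward velocity $1-\kappa$, with holes filled. For a smooth Jordan curve moving with that velocity, (4) gives $p'\le1-1/r$, while $r'=(p-1)/r$. So the region $p+r<2$ is invariant. We need a slightly stronger statement for the scheme.

Consider a step that does not terminate. Let $p,r$ be the values before it and $p_+,r_+$ the values after it. Let $p(t),r(t),e_i(t)$ be the values during the flow, where $i$ indexes the components present at time $t$.

If $n\ge1$ components survive, then $r(s)^2\le r^2-2ns$, and at least $n$ components are present at all times. Lemma 5 gives
$$p_+\le p-\int_0^s\sum_i(e_i(t)-1)\,dt-\xi+s^2, \tag{5}$$
$$r_+^2\le\big[r^2+2s(p(s)-1+s)\big]+\xi^2. \tag{6}$$
The bracket in (6) is positive.

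Define
$$\varphi(r)=r-\tfrac1{10}r^4(1-r)_+ .$$
On $(0,1)$ we have $0.9\le\varphi'\le1.1$, and $\varphi'(r)/r$ is decreasing. At $r=1$ the derivative jumps down. Hence $y\mapsto\varphi(\sqrt y)$ is increasing, concave and subadditive on $[0,\infty)$. Direct calculation gives
$$\varphi'(1-\varphi)\le\begin{cases}1-r,&r\le2/3,\\ 1.21\,(1-r),&r<1.\end{cases} \tag{7}$$

**Proposition 6.** *If $p+\varphi(r)\le2-10s$ at some step, then the scheme terminates.*

*Proof.* Put $Q=p+\varphi(r)$. We first show that every nonempty simple set with $Q\le2-10s$ satisfies $r<1$ and
$$r\sum_i(e_i-1)-\varphi'(r)(p-1)_+\ge\tfrac{10}3s. \tag{8}$$
Since $p\ge r$, we have $1-r\ge10s/3$. If there are $n$ components, (4) gives $r\sum(e_i-1)\ge n(1-r)$. This proves (8) when $p\le1$.

When $p>1$, we have $p-1\le1-\varphi-10s$. It therefore suffices to prove $r\sum(e_i-1)\ge\varphi'(1-\varphi)$. By (7), this holds if $r\le2/3$ or $n\ge2$.

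In the remaining case, $n=1$ and $p\le2-\varphi(2/3)<1.37$. So $x=r/p$ lies in $[0.48,r]$. The second inequality in (4) yields
$$re\ge x(3-2x^2)=1+(1-x)(2x^2+2x-1)\ge1+0.4(1-r).$$
Thus $r(e-1)\ge1.4(1-r)$, and (8) follows from (7).

Now consider a step that starts with $Q\le2-10s$ and does not terminate. By (6), concavity and subadditivity,
$$\varphi(r_+)\le\varphi(r)+s\,\frac{\varphi'(r)}r\,(p(s)-1+s)+\xi .$$
During the flow, $p(t)$ and $r(t)$ decrease. So (8) holds throughout, and $\varphi'(r(t))/r(t)$ increases. Adding (5), we obtain
$$Q_+-Q\le s^2+\int_0^s\frac{-\frac{10}3s+1.1s}{r(t)}\,dt\le-s^2 .$$
This cannot continue forever. ∎

### The case of equality

For a finite family $\mathcal F$ of compact sets, let $\operatorname{link}(\mathcal F)$ be the least weight of a spanning tree on $\mathcal F$, where each edge is weighted by the distance between its two sets.

**Proposition 7.** *Consider a sequence of nonterminating schemes with $s\to0$ and $p_0+r_0\le2+o(1)$. Then there are families $\mathcal F$ of boundary curves of $\Omega_0$ such that $\operatorname{link}(\mathcal F)\to0$ and some unit circle lies in the $o(1)$-neighbourhood of $\bigcup\mathcal F$.*

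*Proof.* Let $0<\sigma\le1/4$, and let $J$ be the first index with $r_J>\sigma$. Let $n_j\ge1$ be the number of components of $\Omega_j(s)$. For $j<J$, (4) and (5) give $p_{j+1}\le p_j-sn_j/(2r_j)$. Since $p_0\le3$, the index $J$ is finite and
$$\sum_{j<J}\frac{sn_j}{r_j}\le6,\qquad sJ\le s\sum_{j<J}n_j\le6\sigma. \tag{9}$$

Put $z_j=p_j+r_j-2+2s$. By (6), $r_{j+1}\le r_j+s(p_j-1+s)/r_j+\xi$. Together with (4) and (5), this gives $z_{j+1}\le(1+s/r_j)z_j$ for $j<J$. Hence $z_J\le\exp(6)\,(z_0)_+=o(1)$, uniformly in $\sigma$.

Proposition 6 now gives $r_J-\varphi(r_J)\le o(1)$, again uniformly in $\sigma$. Let $\sigma\to0$ so slowly that this bound is $o(\sigma^4)$. Since $r_J>\sigma$, we get $r_J\ge1-o(1)$. As $p_J\ge r_J$ and $z_J\le o(1)$, both $p_J$ and $r_J$ tend to $1$.

Let $\omega$ be the component of $\Omega_J$ of largest area. The isoperimetric inequality gives $r_J^2\le r(\omega)p_J$, so $r(\omega)\to1$. The convex hull of $\omega$ thus has perimeter at most $2\pi+o(1)$ and area at least $\pi-o(1)$. By Blaschke selection and the equality case of the isoperimetric inequality, it converges after translation to the unit disc. Every point of the unit circle is an extreme point of that disc, so the circle lies within $o(1)$ of $\partial\omega$.

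Let $\mathcal F$ consist of the boundaries of the ancestors of $\omega$ in $\Omega_0$. By Lemma 5 and comparison with circles, going back one generation increases the distance $D$ from a point to the ancestors' boundaries to at most $\sqrt{(D+2s)^2+2s}$. So $\partial\omega$ lies within $2sJ+\sqrt{2sJ}=o(1)$ of $\bigcup\mathcal F$.

Finally, we estimate $\operatorname{link}(\mathcal F)$. A spanning tree on a family of components gives a spanning tree on their parents. Each old edge lengthens by at most $4s$, and the parents of one component are joined by new edges of length at most $2s$. Undoing the curve shortening flow does not increase distances. Therefore, by (9),
$$\operatorname{link}(\mathcal F)\le4s\sum_{j<J}n_j\le24\sigma\to0 .$$
∎

## 5. Every connection has a price

Put
$$\tau_a=\frac{m(a)}{2\pi R_a}.$$
By Theorem 2, $\tau_a\asymp1$. We compare two parameters: a small $a$, and $\varepsilon\in[a^{100},a^{10}]$. Set $A=a^{-1/30}$ and
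$$\zeta=A^{-31},\qquad\rho=A^4,\qquad T=A^{36},\qquad L=A^{22},\qquad\ell=A^{24}.$$
Thus $\sqrt T\ll L\ll\ell\ll R_a\asymp A^{30}$, and $c_\varepsilon T\le1$. All times used below are bounded by fixed powers of $A$, so Lemma 2 applies with $w=A$.

Let $u_0$ be any release, of cost $M$, and let $u$ be its solution with parameter $\varepsilon$. Put
$$E=\{u(T)\ge\theta_{a/2}\},\qquad S=\{x:\operatorname{dist}(x,E)<\rho\}.$$
Call a component of $S$ *large* if its diameter is at least $A^{70}$.

**Proposition 8.** *There are a measure $\nu\ge G(u_0)\,dx$ of mass at most $(1+CA^{-2})M$, and a union $K$ of at most $CMA^{-34}$ trees made of segments of length $\ell$, such that:*

*(a) every large component of $S$ lies in $K^{2\ell}$;*

*(b) the segments can be assigned pairwise disjoint sets, each lying within $\ell$ of its segment and having $\nu$-measure at least $(1-CA^{-2})\tau_a\ell$.*

*Proof.* We will use the inequality
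$$f_{\varepsilon_2}(y-\zeta)\ge f_{\varepsilon_1}(y)+\alpha\zeta\qquad\text{for }0\le y\le1,\quad\varepsilon_2-\varepsilon_1\ge a/4. \tag{10}$$
Near $0$ and $1$ it follows from $f'\le-\alpha$. Elsewhere it follows from $f_{\varepsilon_2}-f_{\varepsilon_1}\ge a/C\gg\zeta$.

**Step 1: the solution is small outside a family of discs.** We construct a family $\mathcal B$ of at most $CM$ closed discs, with radii at most $3\sqrt T$ and sum of radii at most $CAM$, such that
$$u(t,x)\le\zeta\qquad\text{for }A+1\le t\le T,\quad x\notin\textstyle\bigcup\mathcal B. \tag{11}$$

Let $Y$ be a maximal $1$-separated subset of $\{u(1)\ge\theta_0/2\}$. The mass and gradient bounds give $\#Y\le CM$.

A component of $Y^{3A}$ containing $j$ points of $Y$ lies within $3A$ of a tree of length at most $6A(j-1)$. If $6Aj\le\sqrt T$, cover the component by one disc of radius $6Aj$. Otherwise, cover its $2\sqrt T$-neighbourhood by at most $CAj/\sqrt T$ discs of radius $3\sqrt T$. These discs form $\mathcal B$.

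Choose a smooth open set $O$ with $Y^{2A}\subset O\subset Y^{3A}$, and move its boundary curves by curve shortening flow. Let $x\notin\bigcup\mathcal B$. Curves from components of the first kind stay in their discs. The other curves start at distance greater than $2\sqrt T$ from $x$. So no curve reaches $x$ by time $T$.

The closure of the complementary region containing $x$ is therefore a $0$-flow $Z_t$, and $u(1)<\theta_0/2$ on $Z_0^{A+1}$. Lemma 2(b), with $w=A$ and $h=1$, proves (11).

**Step 2: cutting out a piece.** By averaging over translations, there is a square grid of mesh $L$ whose lines meet at most $CAM/L$ discs of $\mathcal B$. For each such disc, with centre $y$, define its *guard* to be the release equal to $b$ on the $2A$-neighbourhood of $\partial B(y,4\sqrt T)$ and to $0$ elsewhere. A guard costs at most $CA^{19}$.

By Lemma 2(a), any solution starting above this guard is at least $1-\zeta$ on the moving circle
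$$|x-y|=\sqrt{16T-2t},\qquad A\le t\le T .$$
This circle always encloses the original disc.

Let $\nu$ be $G(u_0)\,dx$ plus the cost densities of all guards. The added mass is at most $CA^{20}M/L=CA^{-2}M$.

We claim that for every compact set $\gamma$ there is a release $v_0$, of cost at most $\nu(\gamma^{4L})$, whose solution $v$ with parameter $a/2$ satisfies
$$v(T)\ge u(T)-\zeta\quad\text{on }\gamma^{L/2}. \tag{12}$$

Let $D$ be the union of the closed grid squares meeting $\gamma^L$. Let $v_0$ be the maximum of $u_0\mathbf 1_{\gamma^{3L}}$ and the guards of the discs meeting $\partial D$. Its cost is as claimed. By Lemma 1, $v\ge u-\zeta$ on $D$ at time $A+1$.

For $A+1\le t\le T$, let $D_t$ be $D$ with the interiors of the moving circles of these guards removed. On the circles, $v\ge1-\zeta\ge u-\zeta$. On the rest of $\partial D_t$, (11) gives $u-\zeta\le0\le v$. By (10), $u-\zeta$ is a subsolution for the parameter $a/2$. The maximum principle gives $v(T)\ge u(T)-\zeta$ on $D_T$, which contains $\gamma^{L/2}$. This proves (12).

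**Step 3: the price of a path.** Put $\ell_1=\ell-10L$. Let $\gamma$ be a path in $S$ that starts at a point $x$, stays in $\overline B(x,\ell_1)$ and ends on its boundary. We claim that
$$\nu(\gamma^{4L})\ge(1-CA^{-2})\tau_a\ell. \tag{13}$$

Take $v_0$ and $v$ from Step 2. Let $\hat v$ be the solution with datum $v_0$ and parameter $a$. By (10) and the gradient bound,
$$v\big(t,y+(t-1)\mathbf e\big)-\zeta$$
is a subsolution for the parameter $a$ on $t\ge1$, for every vector with $|\mathbf e|\le\zeta/C$. It lies below $\hat v$ at $t=1$. Since $\zeta T=A^5$, it follows that
$$\hat v(T,y)\ge v(T,y')-\zeta\qquad\text{whenever }|y-y'|\le A^5/C .$$
Every point of $\gamma$ is within $\rho=A^4$ of $E$. With (12), this gives
$$\hat v(T)\ge\theta_{a/2}-2\zeta\ge\theta_a+\zeta\quad\text{on }\gamma^A. \tag{14}$$

Take a regular polygon centred at $0$, with side $\ell_1$ and with $n=\lceil2\pi(R_a+11\ell)/\ell_1\rceil$ sides. Its circumradius $r$ is at least $R_a+11\ell$. Replace each side by a rigid copy of $\gamma$ with the same endpoints.

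The resulting closed curve winds once around $0$ and lies in $\{\,\big||x|-r\big|\le\ell_1\}$. Its $1$-neighbourhood contains a smooth Jordan curve surrounding $0$. To find one, approximate the curve by a polygon in general position, split that into simple loops, and round the corners of a loop with nonzero winding number.

By (14) and Lemma 3(b), the maximum of the $n$ corresponding copies of $v_0$ invades for the parameter $a$. Hence $m(a)\le n\,\nu(\gamma^{4L})$. Since $n\ell\le(1+CA^{-2})2\pi R_a$, this proves (13).

**Step 4: building the trees.** By (11), $E\subset\bigcup\mathcal B$, so $|S|\le CMT$. A large component is a connected union of discs of radius $\rho$, and so has area at least $A^{70}$. There are therefore at most $CMA^{-34}$ large components.

We choose vertices inductively. Given $x_1,\dots,x_i$, put $V=\bigcup_{j\le i}\overline B(x_j,\ell)$. If every large component lies within $2\ell$ of the vertices, stop. Otherwise, take a point $y$ of a large component $S'$ at distance greater than $2\ell$ from all vertices.

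- If $S'\cap V=\emptyset$, start a new tree at $x_{i+1}=y$. This happens at most once for each large component.
- Otherwise, take a path in $S'$ from $V$ to $y$, and let $x_{i+1}$ be its last point in $V$. Join $x_{i+1}$ by a segment to an earlier vertex at distance exactly $\ell$. Let $\gamma_{i+1}$ be the continuation of the path until it first reaches distance $\ell_1$ from $x_{i+1}$. Assign the set $\gamma_{i+1}^{4L}$ to the new segment.

The vertices are $\ell$-separated and $S$ is bounded, so the process stops. This gives (a).

For $j>i$, the path $\gamma_j$ avoids $B(x_i,\ell)$, while $\gamma_i\subset\overline B(x_i,\ell-10L)$. So the assigned sets are disjoint, and (13) gives (b). ∎

## 6. Proof of Theorem 1

Keep the notation of Section 5, and write $R=R_\varepsilon$. Suppose that $u_0$ persists and that $M\le2m(\varepsilon)$, so $M\le CR$. Let $|K|$ be the total length of the segments, and let $n_K$ be the number of trees. Proposition 8 gives
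$$|K|\le(1+CA^{-2})\,M/\tau_a\le CR,\qquad\ell n_K\le CA^{-10}R. \tag{15}$$

### The solution is controlled by a scheme

Let $\Omega_0$ be given by Lemma 5, applied to the trees with radius $2\ell$ and $\eta=1$. Measure lengths in the unit $R'=R/(1+A^{-2})$ and times in the unit $R'^2$. Run an $s$-scheme from $\Omega_0$, with $s=(A^3+A)/R'$. In the original units, each step flows for time $t_*=A^3R$ and then thickens by $A^3+A$.

We claim that
$$u\big(T+(j+1)t_*\big)\le e^{-\mu A}\quad\text{outside }\Omega_j(s). \tag{16}$$

Choose a smooth open set containing $E^{\rho/2}$ and compactly contained in $S$. Fill its holes to obtain a simple set $\Omega'$. Outside $E$ we have $u(T)<\theta_{a/2}\le\theta_\varepsilon-e^{-\mu A}$. Apply Lemma 2(b) to the exterior of $\Omega'$, with $w=A$ and $h=A^3=c_\varepsilon t_*$. It shows that $u(T+t_*)\le e^{-\mu A}$ outside the evolution of $\Omega'$.

A boundary curve of $\Omega'$ that does not lie in a large component of $S$ disappears before time $A^{140}<t_*$. The other curves lie in $\Omega_0$, and so do their interiors. By comparison, (16) holds for $j=0$. The same application of Lemma 2(b), now to the exterior of $\Omega_{j+1}$, gives the induction step.

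Since $u_0$ persists, (16) shows that the scheme never terminates.

We next estimate $p_0+r_0$ by Lemma 5. The term $-\xi$ in the perimeter bound cancels the contribution of $\xi$ to the square root of the area. Using (15), we obtain
$$p_0+r_0\le\frac1{R'}\Big(\frac{|K|}\pi+C\ell n_K+C\sqrt{\ell|K|}+C\Big)\le\frac{|K|}{\pi R}+CA^{-2}. \tag{17}$$

Proposition 6 gives $p_0+r_0>2-10s$. Therefore $|K|\ge(1-CA^{-2})2\pi R$, and (15) yields
$$M\ge(1-Ca^{1/15})\,2\pi\tau_aR_\varepsilon\qquad\text{for }a^{100}\le\varepsilon\le a^{10}. \tag{18}$$

### Proof of (i)

Apply (18) to invading releases whose costs tend to $m(\varepsilon)$. This gives $\tau_\varepsilon\ge(1-Ca^{1/15})\tau_a$ in the stated range.

Every $\varepsilon\le a^{10}$ is reached by a chain $a,a^{10},a^{100},\dots,\varepsilon$ in which each exponent between consecutive terms lies in $[10,100]$. The errors are summable, so
$$\liminf_{\varepsilon\to0}\tau_\varepsilon\ge(1-Ca^{1/15})\,\tau_a .$$
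Taking the upper limit as $a\to0$ shows that $\tau=\lim_{\varepsilon\to0}\tau_\varepsilon$ exists. It is positive and finite by Theorem 2. The bound for all persisting releases follows from (18) with $a=\varepsilon^{1/10}$.

### Proof of (ii)

Take $a=\varepsilon^{1/10}$ and $M\le(2\pi\tau+o(1))R$. Then (15) gives $|K|\le(2\pi+o(1))R$, and (17) gives $p_0+r_0\le2+o(1)$. So Proposition 7 applies.

Take the trees that are parents of the components it provides. As in its proof, passing to parents increases $\operatorname{link}$ by at most $8\ell n_K=o(R)$. These trees can therefore be joined into a connected compact set $K^*$ by segments of total length $o(R)$.

Translate by a suitable $x_\varepsilon$ and divide all lengths by $R$. Then $K^*$ has length at most $2\pi+o(1)$, and the unit circle $\mathbb S^1$ lies within $o(1)$ of it. In particular the sets $K^*$ are uniformly bounded, and each of their Hausdorff limits contains $\mathbb S^1$.

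Gołąb's theorem (see [7]) states that if continua $K_n$ converge to $K_\infty$ in the Hausdorff metric, then
$$\mathcal H^1(K_\infty\cap O)\le\liminf\mathcal H^1(K_n\cap O)$$
for every open set $O$. The added segments have vanishing length. Hence the rescaled length measures $\lambda_\varepsilon$ of $K$ satisfy
$$\liminf\lambda_\varepsilon(O)\ge\mathcal H^1(\mathbb S^1\cap O)\quad\text{for every open }O .$$

Let $\nu_\varepsilon$ be the image of $\nu/R$ under the same rescaling. By Proposition 8(b), and because $\ell/R\to0$,
$$\liminf\nu_\varepsilon(O)\ge\tau\,\mathcal H^1(\mathbb S^1\cap O)\quad\text{for every open }O .$$
The total mass of $\nu_\varepsilon$ is at most $2\pi\tau+o(1)$. By the portmanteau theorem, $\nu_\varepsilon\to\tau\mathcal H^1|_{\mathbb S^1}$ against bounded continuous functions. Finally, $\nu-G(u_0^\varepsilon)\,dx$ has mass $o(R)$. This proves (ii). ∎
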